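\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathfrak A}
\newcommand{\PP}{\mathfrak P}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\br}{\mathbf r}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GK}{GKdim}

\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{Simple modules of polynomial growth for Virasoro-like algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PP$ be the Virasoro-like algebra or, more generally, the Lie algebra of Hamiltonian vector fields of any simple Poisson torus. We prove that a simple $\PP$-module has finite Gelfand--Kirillov dimension if and only if its annihilator is nonzero, if and only if it embeds in a simple multi-point Larsson--Shen module. No grading and no action of the Laurent polynomials is assumed. For the Virasoro-like algebra, every nontrivial simple module has Gelfand--Kirillov dimension at least two, and we classify those of dimension less than four.
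\end{abstract}

\end{frontmatter}

\section{Introduction}

Symplectic diffeomorphisms of a torus act on functions and tensor fields. They also act on functions of several points of the torus, and on distributions supported at finitely many points. Passing to Hamiltonian vector fields, one obtains many modules over an infinite-dimensional Lie algebra. Most of them have no weight decomposition, but the algebraic ones all have polynomial growth. It is natural to ask whether polynomial growth alone forces a simple module to be of this geometric kind.

The known classifications concern graded modules. For the algebra of all vector fields on a torus, S.~Eswara Rao \cite{rao} treated quasi-finite simple modules with a compatible action of the algebra $\A$ of Laurent polynomials, and Y.~Billig and V.~Futorny \cite{bf} removed this extra hypothesis. For the Virasoro-like algebra $\PP$ of Hamiltonian vector fields on the 2-torus, J.-J.~Jiang and W.-Q.~Lin \cite{jl} proved that every quasi-finite graded simple $(\A,\PP)$-module is one of the modules of Larsson and Shen \cite{larsson,shen}. Such modules have quadratic growth.

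In this paper we drop both the $\A$-action and the grading from their theorem, and allow polynomial growth of any degree. We also allow tori of any dimension, with any translation invariant Poisson bracket whose center consists of the constants. Theorem~\ref{main} says that the following conditions on a simple $\PP$-module are equivalent: it has finite Gelfand--Kirillov dimension; its annihilator in the enveloping algebra is nonzero; it embeds in a simple $n$-point Larsson--Shen module for some $n$. For the Virasoro-like algebra, Theorem~\ref{ranktwo} gives a list without repetitions which contains all nontrivial simple modules of dimension less than four. Cuspidal modules are covered as a special case (Corollary~\ref{graded}).

Section~\ref{about} defines the algebras and modules and discusses earlier work. Section~\ref{basic} collects the basic identities. In Section~\ref{backward} we show that a module of polynomial growth satisfies certain difference equations. The classification is deduced in Section~\ref{proofs}.

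We work over $\C$. Let $\Gamma=\mathbb Ze_1\oplus\cdots\oplus\mathbb Ze_p$ with $p\ge2$, let $\Gamma_\C=\C\otimes\Gamma$, and let $|r|$ be the sum of the absolute values of the coordinates of $r\in\Gamma$. Let $\A$ be the group algebra of $\Gamma$, with basis $z^r$. A $\Gamma$-graded module is \emph{quasi-finite} if its components are finite-dimensional, and \emph{cuspidal} if their dimensions are bounded. If an algebra is generated by a finite-dimensional subspace $\mathcal G\ni1$, the Gelfand--Kirillov dimension of a module $M$ generated by $v$ is $\GK M=\limsup_k\log_k\dim\mathcal G^kv$.

Two standard facts will be used. First, endomorphisms of a simple module over an algebra of countable dimension are scalars. Hence, for two such algebras, a simple $A\otimes A'$-module which contains a simple $A$-module $P$ has the form $P\otimes V$ with $V$ simple. Second, a finitely generated module over a finite-dimensional Lie algebra has a Hilbert polynomial. So its Gelfand--Kirillov dimension is an integer, and it has finite length if all its nonzero subquotients have the same dimension \cite[Chapter 7]{kl}.

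\section{About Virasoro-like algebras}
\label{about}

Fix an alternating bilinear form $\omega$ on $\Gamma_\C$ such that
\[
\omega(r,\Gamma)\ne0\qquad\text{for every nonzero } r\in\Gamma .
\]
For $u\in\Gamma_\C$, let $\partial_u$ be the derivation $z^s\mapsto\omega(u,s)z^s$ of $\A$. These derivations form a symplectic space $E\cong\Gamma_\C/\operatorname{rad}\omega$, whose dimension we denote by $\varrho$. For $\partial\in E$ we write $\partial z^s=\partial(s)z^s$. The Hamiltonian vector fields $H(r)=z^r\partial_r$ satisfy $H(0)=0$ and
\[
[H(r),H(s)]=\omega(r,s)H(r+s).
\]
Those with $r\neq0$ form a basis of a Lie algebra $\PP$, with enveloping algebra $U$. The \emph{Virasoro-like algebra} is the case $p=2$, $\omega=\det$. Other cases are the Hamiltonian algebras of symplectic tori ($\varrho=p$) and the higher rank Virasoro-like algebras ($\varrho=2<p$).

Let $S=\bigoplus_jS^j$ be the symmetric algebra of $\Gamma_\C$, with the Poisson bracket given by $\{r,s\}=\omega(r,s)$. For $m\ge2$ consider the finite-dimensional Lie algebra $\mathfrak t_m=S^{\ge2}/S^{>m}$. It maps onto $\mathfrak{sp}(E)$. Put $t_j(r)=r^j/j!\in\mathfrak t_m$. Let $\mathfrak h=\C c\oplus\{\tau(u)\mid u\in\Gamma_\C\}$, with $\tau$ linear and injective, $c$ central and $[\tau(r),\tau(s)]=-\omega(r,s)c$. Let $\D=\A\otimes U(\mathfrak h)$ be the algebra in which $c$ is central and $[\tau(r),z^s]=\omega(r,s)z^s$. Finally, put
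\[
\mathfrak j_m=\mathfrak h\oplus\mathfrak t_m,\qquad \R_m=\D\otimes U(\mathfrak t_m),\qquad T(r)=c+\tau(r)+\sum_{j=2}^mt_j(r).
\]
The identity $\{e^r-1-r,\,e^s-1-s\}=\omega(r,s)(e^r-1)(e^s-1)$ of formal series gives
\[
[T(r),T(s)]=\omega(r,s)\bigl(T(r+s)-T(r)-T(s)\bigr).
\]
Therefore $\varphi(H(r))=z^rT(r)$, $r\neq0$, defines a homomorphism $\varphi:U\to\R_m$. A superscript $(i)$ will indicate the $i$-th tensor factor. An \emph{$n$-point Larsson--Shen module} is a module over $\R_m^{\otimes n}$, on which $X\in\PP$ acts by $\sum_i\varphi(X)^{(i)}$. For $n=0$ this action is trivial. Note that $\R_m^{\otimes n}$ is generated by a finite-dimensional Lie subalgebra.

For example, let $V$ be an $\mathfrak{sp}(E)$-module and $\beta\in\Gamma_\C^*$. Letting $c=0$ and $\tau(r)=\partial_r+\beta(r)$ on $\A$, we get the one-point module $M^\beta(V)=\A\otimes V$ with
\[
H(r)(z^s\otimes w)=z^{r+s}\otimes\bigl(\omega(r,s)+\beta(r)+t_2(r)\bigr)w .
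\]
For the Virasoro-like algebra and the simple $\mathfrak{sl}_2$-module $V=V(\lambda)$ of dimension $\lambda+1$, these are the modules in the theorem of Jiang and Lin.

That theorem has been extended by X.~Guo and G.~Liu \cite{gl}, Y.~Billig and J.~Talboom \cite{bt}, J.~Talboom \cite{talboom} and S.~Mukherjee \cite{mukherjee}, always for graded modules with some action of $\A$. The algebras $\mathfrak j_m$ are modelled on the jet algebras of \cite{gl,bt,talboom}. Guo and Liu suggested that every cuspidal graded simple module over the Virasoro-like algebra is a subquotient of a module of tensor fields. One-point modules $P\otimes V$ with $c=0$ and $m=2$ were studied for divergence zero vector fields in \cite{dgyz,hl1}, where analogues of the simplicity statements of Theorem~\ref{ranktwo} appear.

For the Witt algebra, N.~Iyudu and S.~Sierra \cite{is} proved that proper quotients of the enveloping algebra have polynomial growth, and multi-point constructions occur in the orbit method of A.~Petukhov, S.~Sierra and T.~A.~Pham \cite{ps,pham}. In \cite{standard}, Vandermonde determinants are used to describe a cofinal family of nonzero ideals. Lemma~\ref{ideal} is a quantitative Hamiltonian counterpart of that result.

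We borrow the use of finite differences from \cite{rao,jl,bf}, and the passage to a module with an $\A$-action is a variant of the cover of \cite{bf}. Since $\PP$ is not an $\A$-module, we present it as a quotient of one, as J.~Hu and R.~L\"u \cite{hl2} do for divergence zero vector fields on $\C^n$. The main difficulty lies elsewhere. A dimension count produces difference equations only in a finite range, and their order grows with the range. We show that an equation in $n$ variables which holds in a sufficiently long range either holds everywhere, or yields an equation in $n-1$ variables for another nonzero vector. Backward induction on $n$ then gives an exact equation.

\section{Definitions and basic results}
\label{basic}

Let $U_k$ be the span of the products $H(r_1)\cdots H(r_j)$, $j\geq 0$, with $\sum|r_i|\le k$.

\begin{lemma}
\label{fg}
The algebra $U$ is finitely generated, and $\GK Uv=\limsup_k\log_k\dim U_kv$ for every nonzero vector $v$ of a $\PP$-module.
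\end{lemma}

\begin{proof}
Let $\mathcal G$ be spanned by $1$ and the $H(r)$ with $|r|\le p+1$. If $|r|>p+1$, some coordinate of $r$, say the $l$-th, has absolute value at least $2$. Let $t=\pm e_l$ have its sign, and choose $j$ with $\omega(e_j,r)\ne0$. Both $s=t$ and $s=2t+e_j$ satisfy $|r-s|<|r|$, and one of them has $\omega(s,r)\ne0$. Then $H(r)$ is a multiple of $[H(s),H(r-s)]$. By induction $H(r)\in\mathcal G^{|r|}$, so $U_k\subseteq\mathcal G^k\subseteq U_{(p+1)k}$.
\end{proof}

Let $\Omega=\A\otimes E$. This space of vector fields contains $\PP$, and
\[
[H(r),z^s\partial_u]=z^{r+s}\bigl(\omega(r,s)\partial_u+\omega(r,u)\partial_r\bigr),
\]
so $\Omega$ is the one-point module $M^0(E)$. Define $\pi:\Omega\to\PP$ by $\pi(z^r\partial)=\partial(r)H(r)$. The last formula shows that $\pi$ is a surjective homomorphism of $\PP$-modules. We also have
\begin{equation}
\label{pi}
\pi(z^rX)=[X,H(r)],\qquad X\in\PP .
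\end{equation}
If $u\in\Gamma$ and $\partial\in E$ satisfy $\partial(u)=1$, then for all $f,g\in\A$,
\begin{equation}
\label{bracket}
6\,\pi(fg\,\partial_u)=\sum_{j=0}^3(-1)^j\binom3j\bigl[\pi(fz^{ju}\partial),\,\pi(gz^{-ju}\partial)\bigr].
\end{equation}
Indeed, for $f=z^a$ and $g=z^b$ the bracket equals
\[
(\partial(a)+j)(\partial(b)-j)\bigl(\omega(a,b)+j\omega(u,a+b)\bigr)H(a+b),
\]
and the sum is $-6$ times the coefficient of $j^3$.

Put $\A_n=\A^{\otimes n}$ and $\Omega_n=\Omega^{\otimes n}=\A_n\otimes E^{\otimes n}$. Write $z_i^r=(z^r)^{(i)}$. For $\br=(r_1,\dots,r_n)\in\Gamma^n$, the monomial $z^\br=\prod z_i^{r_i}$ has \emph{length} $|\br|=\sum|r_i|$ and \emph{degree} $\sum r_i\in\Gamma$. Let $\A_n(k)$ be the span of the monomials of length at most $k$, and $\Omega_n(k)=\A_n(k)\otimes E^{\otimes n}$. The map
\[
\Psi_n:\Omega_n\to U,\qquad \xi_1\otimes\cdots\otimes\xi_n\mapsto\pi(\xi_1)\cdots\pi(\xi_n)
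\]
is a homomorphism of $\PP$-modules for the adjoint action on $U$.

An \emph{$(i,j)$-difference} is an element $1-z_i^tz_j^{-t}$ with $t\in\{\pm e_1,\dots,\pm e_p\}$. These generate an ideal $I_{ij}$ of $\A_n$. Let $\Delta_n^N$ be the finite set of products having exactly $N$ $(i,j)$-differences as factors for each pair $i<j$, and put $\Delta_n=\Delta_n^1$. Then $\Delta_n^N\subseteq\A_n(n^2N)$, and $\Delta_n^N$ generates $J_n^N$, where $J_n=\prod_{i<j}I_{ij}$. Our main objects are the graded subspaces
\[
W_n^N=\Psi_n(J_n^N\Omega_n),\qquad W_n^N(k)=\Psi_n\bigl(\Delta_n^N\,\Omega_n(k)\bigr)
\]
of $U$. Here and below, a product with a subspace denotes a linear span. Note that $W_0^N(k)=\C$ and $W_1^N=\PP$.

\begin{lemma}
\label{differences}
\textup{(a)} Let $\Lambda$ be a linear map on $\A_n$. Suppose that $\Lambda(z^\br)$ is a polynomial of degree less than $N$ in $r_i$ whenever $r_i+r_j$ and the other entries of $\br$ are fixed. Then $\Lambda(I_{ij}^N)=0$.

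\textup{(b)} If $\zeta\in I_{i,i+1}^5\Omega_n$, then interchanging the tensor factors $i$ and $i+1$ does not change $\Psi_n(\zeta)$. In particular, $\Psi_n$ is symmetric on $J_n^5\Omega_n$.

\textup{(c)} The element $H(s)$ maps $\Delta_n^N\A_n(k)$ into $\Delta_n^N\A_n(k+|s|+2)$, and $[H(s),W_n^N(k)]\subseteq W_n^N(k+|s|+2)$.
\end{lemma}

\begin{proof}
Part (a) says that $N$-th differences of such a polynomial vanish. Part (b) follows, because $[\pi(z^r\partial),\pi(z^s\partial')]=\partial(r)\partial'(s)\omega(r,s)H(r+s)$. For (c), use the Leibniz rule and
\[
H(s)(1-z_i^tz_j^{-t})=-\omega(s,t)z_i^tz_j^{-t}(z_i^s-z_j^s).
\]
By telescoping, $z_i^s-z_j^s$ is a sum of $(i,j)$-differences multiplied by monomials of length $|s|$.
\end{proof}

The next identity moves an exponent from one factor to new factors on the left.

\begin{lemma}
\label{transfer}
Let $q\ge0$, $\eta\in J_q^N\Omega_q$, $1\le j\le n$ and $t=\pm e_l$. There are $\eta_1,\dots,\eta_{qN}\in\Omega_q$ such that, for all $\zeta\in J_n^5\Omega_n$,
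\[
\Psi_q(\eta)\Psi_n(\zeta)+\sum_{a=1}^{qN}\Psi_q(\eta_a)\Psi_n(z_j^{-at}\zeta)\in U\,W_{q+1}^N .
\]
If moreover $\eta\in\Delta_q^N\Omega_q(k')$ and $\zeta\in\Omega_n(k)$, this element lies in $U\,W_{q+1}^N(k+k'+2n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{differences}(b) we may take $j=1$. Expand
\[
\Pi=\prod_{i=1}^q(1-z_i^tz_{q+1}^{-t})^N=1+\sum_{a=1}^{qN}\Pi_az_{q+1}^{-at},\qquad \Pi_a\in\A_q,
\]
and set $\eta_a=\Pi_a\eta$. The element in question is $\Psi_{q+n}(\Pi\cdot(\eta\otimes\zeta))$. Expanding $\zeta$ in monomials $z^{\br}$, we write it as a sum of elements of $W_{q+1}^N(k'+|r_1|)H(r_2)\cdots H(r_n)$ with $|\br|\le k$. Now move the last $n-1$ factors to the left by Lemma~\ref{differences}(c).
\end{proof}

We shall also need to prescribe jets at $n$ distinct points. Fix $\delta\in\Delta_n$ and put $B=\A_n[\delta^{-1}]$. Then $B\otimes\A$ is a localization of $\A_{n+1}$. Let $I$ be its ideal generated by $\prod_{i\le n}I_{i,n+1}$.

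\begin{lemma}
\label{jets}
The $B$-linear map
\[
\Phi:B\otimes\PP\to B\otimes\mathfrak j_m^{\oplus n},\qquad 1\otimes H(r)\mapsto\sum_iz_i^r\otimes T(r)^{(i)}\quad(r\ne0)
\]
is surjective, and its kernel is contained in $(1\otimes\pi)\bigl(I^{m+2}(B\otimes\Omega)\bigr)$.
\end{lemma}

\begin{proof}
The $i$-th Taylor expansion $G\otimes z^r\mapsto Gz_i^r\otimes e^r$ identifies $(B\otimes\A)/(I_{i,n+1})^{k+1}$ with $B\otimes S/S^{>k}$. The ideals $(I_{i,n+1})$ are pairwise comaximal, since $\delta$ is invertible. So the $n$ expansions can be prescribed arbitrarily up to degree $k$, and they all vanish up to that degree exactly on $I^{k+1}$.

Identify $\PP$ with the Laurent polynomials without constant term. Identify $\mathfrak j_m$ with $S/S^{>m}$ as a vector space, by $c\leftrightarrow1$ and $\tau(r)\leftrightarrow r$. Then $\Phi$ is the family of truncated expansions. It is surjective, because a constant term can be removed by subtracting a $B$-multiple of $\prod_i(1-z_{n+1}^{e_1}z_i^{-e_1})^{m+1}$.

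Let $f\in\ker\Phi$, and let $D_1,\dots,D_\varrho$ be a basis of $E$. Write $f=\sum_aD_af_a$ with $f_a\in B\otimes\A$. The expansions turn the $D_a$ into linearly independent constant coefficient derivations of $S$. Each expansion of $(f_a)$, truncated at degree $m+1$, has zero divergence. By the polynomial Poincar\'e lemma it has the form $(\sum_bD_bg_{ab})$ with $g_{ab}=-g_{ba}$. Choose skew-symmetric $g_{ab}\in B\otimes\A$ having these $n$ expansions up to degree $m+2$. Then $f_a'=f_a-\sum_bD_bg_{ab}$ lies in $I^{m+2}$, and $f=\sum_aD_af_a'=(1\otimes\pi)(\sum_af_a'D_a)$.
\end{proof}

\section{Backward induction}
\label{backward}

We first show that any nonscalar element of $U$ generates some $W_n^N$ under the adjoint action. It is essential that the exponent of $k$ below does not depend on $n$.

\begin{lemma}
\label{ideal}
For each $n\ge1$ there are integers $C,C'\ge5$ with the following property. If $u\in U_k$ has degree $n$ in the Poincar\'e--Birkhoff--Witt filtration, and $N=Ck^p$, then
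\[
W_n^N(k')\subseteq(\ad U_{k'+C'k^p})\,u\qquad\text{for all }k'\ge0 .
\]
\end{lemma}

\begin{proof}
Write $u$ as the image of $u_0+\cdots+u_n$, where $u_j\in\PP^{\otimes j}$ is a symmetric tensor. Then $0\ne u_n\in\Omega_n(k)$. Define $\theta:\A_n\to U$ by $\theta(z^\br)=H(r_1)\cdots H(r_n)$, and put $N_0=2n+3$. We claim that
\begin{equation}
\label{theta}
(\ad\theta(F))\,u=(-1)^nn!\,\Psi_n(Fu_n),\qquad F\in J_n^{N_0}.
\end{equation}
The action of $\theta(z^\br)$ on $\PP^{\otimes j}$ is a sum over the ways of assigning each $H(r_i)$ to a tensor factor. Suppose that $H(r_i)$ and $H(r_{i'})$ go to the same factor. For fixed $r_i+r_{i'}$, the corresponding term is a polynomial of degree at most $2n$ in $r_i$, so it vanishes on $F$ by Lemma~\ref{differences}(a). Only the bijective assignments for $j=n$ remain. Each contributes $(-1)^n\Psi_n(Fu_n)$, by \eqref{pi}, the symmetry of $u_n$ and Lemma~\ref{differences}(b). This proves \eqref{theta}.

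Let $\mathcal E(h)$ be the space of those $\zeta\in\Omega_n$ for which
\[
\Psi_n\bigl(\Delta_n^{N_0}\A_n(k')\zeta\bigr)\subseteq(\ad U_{k'+h})\,u\qquad\text{for all }k'\ge0 .
\]
By \eqref{theta}, $u_n\in\mathcal E(n^2N_0)$. Clearly $\A_n(a)\mathcal E(h)\subseteq\mathcal E(h+a)$. By Lemma~\ref{differences}(c) and the equivariance of $\Psi_n$, also $H(s)\mathcal E(h)\subseteq\mathcal E(h+|s|+2)$.

In the rest of the proof, implied constants depend only on $n$ and $\omega$. Fix $\delta\in\Delta_n$. By Lemma~\ref{jets} there is $b$ such that all operators $\delta^bY$ on $\Omega_n$, $Y\in\mathfrak j_2^{\oplus n}$, are given by elements of one finite-dimensional subspace of $\A_n\otimes\PP$. Since
\[
\delta^{a+b+1}Y\zeta=\delta\cdot\delta^bY(\delta^a\zeta)-a\,\delta^bY(\delta)\cdot\delta^a\zeta,
\]
we obtain, uniformly in $a$, $Y$ and $\nu\in\C$,
\begin{equation}
\label{step}
\delta^a\zeta\in\mathcal E(h)\ \Longrightarrow\ \delta^{a+b+1}(Y-\nu)\zeta\in\mathcal E(h+O(1)).
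\end{equation}

Choose $\partial\in E$ such that $s\mapsto\partial(s)$ is injective on $\Gamma$; this excludes only countably many hyperplanes. At most $n(2k+1)^p$ operators of the form $\partial^{(i)}-\nu$ turn $u_n$ into a nonzero element $z^\br\epsilon$ with $\epsilon\in E^{\otimes n}$. Since $E^{\otimes n}$ is simple over $\mathfrak{sp}(E)^{\oplus n}$, a bounded number of further steps gives a spanning set of $z^\br E^{\otimes n}$. Apply \eqref{step} at each step, and multiply by $z^{-\br}$ and by suitable powers of $\delta$. We get $\delta^aE^{\otimes n}\subseteq\mathcal E(O(k^p))$ with $a=O(k^p)$, and we may use the same $a$ for all $\delta\in\Delta_n$.

Choose $C$ so that $N=Ck^p\ge N_0+a|\Delta_n|$. By the pigeonhole principle, every element of $\Delta_n^N$ is a product $F\delta^aF'$ with $F\in\Delta_n^{N_0}$, $\delta\in\Delta_n$ and $F'\in\A_n(n^2N)$. The lemma follows.
\end{proof}

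Next we show that the range of a difference equation can be enlarged at the cost of doubling its order. In the following two lemmas, $v$ is a vector of an arbitrary $\PP$-module.

\begin{lemma}
\label{doubling}
Let $n\ge1$, $N\ge5$ and $K\ge8n^4N$. If $W_n^N(K)v=0$, then $W_n^{2N}\bigl(K+\frac K{2n}\bigr)v=0$.
\end{lemma}

\begin{proof}
It suffices to consider $\zeta=Fz^\br(\epsilon\otimes\partial_u)$, where $F\in\Delta_n^{2N}$, $|\br|\le K+\frac K{2n}$, $\epsilon\in E^{\otimes(n-1)}$ and $u=e_l$. By symmetry we may assume $|r_n|\ge|\br|/n$. Write $r_n=a+b$ with $|a|,|b|\le(|r_n|+1)/2$. Write $F=F_0F_1F_2$, where $F_0\in\Delta_{n-1}^{2N}$ and each of $F_1,F_2$ consists of $N$ $(i,n)$-differences for every $i<n$.

Apply \eqref{bracket} in the last tensor factor, extended $\A_{n-1}$-linearly, with $f=F_1z_n^a$ and $g=F_2z_n^b$. This expresses $\Psi_n(\zeta)$ through values of $\Psi_{n+1}$ whose last two factors come from $fz^{ju}$ and $gz^{-ju}$, in either order. Suppose that the factor coming from $f$ is the first of the two; the other case is the same. Because of $F_1$, Lemma~\ref{differences}(b) allows us to move this factor to the far left. Now expand $F_1$, and half of the differences in $F_0$, into monomials. The other half of $F_0$ and $F_2$ form an element of $\Delta_n^N$ in the remaining $n$ variables. So the term lies in $\PP\,W_n^N(k)$ with
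\[
k=|\br|-\frac{|r_n|}2+4+n^2N\le K-\frac K{4n^2}+4+n^2N\le K,
\]
and it kills $v$.
\end{proof}

Define $C_0=0$ and $C_n=8pn^4+4nC_{n-1}$.

\begin{lemma}
\label{inductive}
Let $n\ge0$, $N\ge5$ and $v\ne0$. If $W_n^N(C_nN)v=0$, then some nonzero vector of $Uv$ is killed by $W_q^{N'}$ for some $q,N'\geq 1$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ the hypothesis cannot hold. Let $n\ge1$. If $W_n^Nv=0$, we are done. Otherwise there is a largest integer $K\ge C_nN$ with $W_n^N(K)v=0$. Choose $\zeta=Fz^\br\epsilon$ with $F\in\Delta_n^N$, $\epsilon\in E^{\otimes n}$ and $|\br|=K+1$, such that $w=\Psi_n(\zeta)v\ne0$.

Some coordinate of some $r_j$, say the $l$-th, has absolute value at least $K/(pn)\ge2nN$. Let $t=\pm e_l$ have its sign. For $1\le a\le2(n-1)N$ the monomial $z_j^{-at}z^\br$ has length at most $K$, and hence $\Psi_n(z_j^{-at}\zeta)v=0$.

Let $\eta\in\Delta_{n-1}^{2N}\Omega_{n-1}(2C_{n-1}N)$. Lemma~\ref{transfer}, with $q=n-1$ and $2N$ in place of $N$, gives
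\[
\Psi_{n-1}(\eta)w\in U\,W_n^{2N}(K+1+n^2N+2C_{n-1}N+2n)\,v .
\]
By the choice of $C_n$, the number in parentheses is at most $K+\frac K{2n}$. So the right side is zero by Lemma~\ref{doubling}. Thus $W_{n-1}^{2N}(C_{n-1}\cdot2N)w=0$, and the induction hypothesis applies to $w$.
\end{proof}

\begin{corollary}
\label{vanishing}
Let $M=Uv\neq0$. If $M$ has nonzero annihilator or finite Gelfand--Kirillov dimension, then some nonzero vector of $M$ is killed by some $W_q^N$.
\end{corollary}

\begin{proof}
In the first case, apply Lemma~\ref{ideal} to a nonzero element of the annihilator.

In the second case, $\dim U_kv\le k^d$ for some $d$ and all large $k$. Fix $n>2d(p+1)$ and put $K=k^{p+1}$. The elements of $U_k$ of degree at most $n$ form a space of dimension at least a positive constant times $k^n$. They act by linear maps $U_Kv\to U_{2K}v$, and such maps form a space of dimension at most $(2K)^{2d}$. Hence for large $k$ some $u\in U_k$, of degree $q$ with $1\le q\le n$, kills $U_Kv$. Then $(\ad U_K)u\subseteq UuU_K$ kills $v$.

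By Lemma~\ref{ideal}, $W_q^N(K-C'k^p)v=0$ with $N=Ck^p$, where $C$ and $C'$ take only finitely many values. For large $k$ we have $K-C'k^p\ge C_qN$, and Lemma~\ref{inductive} applies.
\end{proof}

\section{Proof of the main results}
\label{proofs}

Say that a $\PP$-module $M$ has \emph{depth} $n$ if $W_{n+1}^NM=0$ for some $N$, while no $W_n^{N'}$ kills a nonzero vector of $M$. Depth zero means that $\PP M=0$. By Lemma~\ref{differences}(c), the vectors killed by $W_q^N$ form a submodule, which is graded if $M$ is. So by Corollary~\ref{vanishing}, a simple or graded simple module with nonzero annihilator or finite Gelfand--Kirillov dimension has a depth.

Let $M$ have depth $n\ge1$. Fix $N\ge5$ with $W_{n+1}^NM=0$, and put $m=N-2$. The space $\operatorname{Hom}(J_n^N\Omega_n,M)$ carries compatible actions of $\A_n$ and $\PP$, namely
\[
(G\phi)(\zeta)=\phi(G\zeta),\qquad(X\phi)(\zeta)=X\phi(\zeta)-\phi(X\zeta).
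\]
The formula $\iota(v)(\zeta)=\Psi_n(\zeta)v$ defines a homomorphism of $\PP$-modules from $M$ to this space. Put $\widetilde M=\A_n\,\iota(M)$.

\begin{lemma}
\label{cover}
\textup{(a)} An element of $\widetilde M$ is determined by its restriction to the finite-dimensional space $\Delta_n^N\Omega_n(pn^2N)$.

\textup{(b)} For each $\delta\in\Delta_n$, the actions of $\A_n$ and $\PP$ on $\widetilde M[\delta^{-1}]$ come from an $\R_m^{\otimes n}$-module structure.

\textup{(c)} If $v\ne0$, then $\iota(v)\ne0$ in $\widetilde M[\delta^{-1}]$ for some $\delta\in\Delta_n$.
\end{lemma}

\begin{proof}
(a) Suppose that $\phi=\sum_bG_b\iota(v_b)$ vanishes on $\Delta_n^N\Omega_n(k)$, where $k\ge pn^2N$. Let $\zeta=Fz^\br\epsilon$ with $F\in\Delta_n^N$ and $|\br|=k+1$. As in Lemma~\ref{inductive}, there are $j$ and $t$ with $\phi(z_j^{-at}\zeta)=0$ for $1\le a\le nN$. Apply Lemma~\ref{transfer} with $q=n$ to each $G_b\zeta$, act on $v_b$, and sum. This gives $W_n^N\phi(\zeta)=0$, so $\phi(\zeta)=0$ by the definition of depth. By induction on $k$, $\phi=0$.

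(b) Let $\sum_aG_a\otimes\xi_a\in(\prod_iI_{i,n+1})^N(\A_n\otimes\Omega)$, and consider the operator $\Theta=\sum_aG_a\pi(\xi_a)$. We have
\[
(\Theta\iota(v))(\zeta)=\Psi_{n+1}\Bigl(\sum_aG_a\zeta\otimes\xi_a\Bigr)v\in W_{n+1}^Nv=0 .
\]
For $G\in\A_n$, the commutator $[\Theta,G]=\sum_aG_a\cdot\pi(\xi_a)(G)$ is zero. This follows from Lemma~\ref{differences}(a), applied to each summand of $\pi(z^s\partial)(z^\br)=\sum_i\partial(s)\omega(s,r_i)z_i^sz^\br$. Hence $\Theta$ is zero on $\widetilde M[\delta^{-1}]$.

By Lemma~\ref{jets}, the action of $B\otimes\PP$ on $\widetilde M[\delta^{-1}]$ therefore factors through $B\otimes\mathfrak j_m^{\oplus n}$. Both spaces are Lie algebras under
\[
[G\otimes X,G'\otimes X']=GG'\otimes[X,X']+GX(G')\otimes X'-G'X'(G)\otimes X,
\]
and $\Phi$ preserves the bracket and the action on $B$. So $\mathfrak j_m^{\oplus n}$ acts compatibly with $\A_n$, which is the required structure.

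(c) Otherwise $\iota(v)$ is killed by a power of every $\delta\in\Delta_n$, hence by some $J_n^a$. This means $W_n^{N+a}v=0$, contrary to the definition of depth.
\end{proof}

We also need Bernstein's inequality for $\D^{\otimes n}$. The argument is Joseph's.

\begin{lemma}
\label{bernstein}
A nonzero cyclic $\D^{\otimes n}$-module on which each $c^{(i)}$ is a scalar has Gelfand--Kirillov dimension at least $n\varrho$.
\end{lemma}

\begin{proof}
Restrict to a sublattice of rank $\varrho$ on which $\omega$ is nondegenerate. We then have a module over an algebra with generators $x_a^{\pm1},y_a$, $1\le a\le n\varrho$, and a basis of ordered monomials. Here the $x_a$ commute, $[y_a,x_a]=x_a$, $[y_a,x_b]=0$ for $a\ne b$, and $[y_a,y_b]\in\C$. Let $\mathcal G$ be spanned by $1$ and the generators.

The operation $u\mapsto x_a^{-1}ux_a-u$ lowers a positive $y_a$-degree by exactly one, and the operations $u\mapsto[y_a,u]-ju$ separate Laurent monomials. So $O(k)$ such operations turn any nonzero $u\in\mathcal G^k$ into an invertible element. Hence there is a constant $C$ such that $u\,\mathcal G^{Ck}v\ne0$ for $v\ne0$. Thus $\dim\mathcal G^k\le(\dim\mathcal G^{(C+1)k}v)^2$, and the left side grows like $k^{2n\varrho}$.
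\end{proof}

\begin{theorem}
\label{main}
For a simple $\PP$-module $M$, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\GK M<\infty$;
\item[\textup{(ii)}] the annihilator of $M$ in $U$ is nonzero;
\item[\textup{(iii)}] $M$ is isomorphic to a $\PP$-submodule of a simple $\R_m^{\otimes n}$-module $L$, for some $n\ge0$ and $m\ge2$.
\end{enumerate}
In this case $\GK M$ is an integer, and $n$, $m$, $L$ can be chosen so that
\[
\GK M=\GK L\ge n\varrho .
\]
\end{theorem}

\begin{proof}
The algebra $\R_m^{\otimes n}$ has polynomial growth and $U$ does not. So (iii) implies (i) and (ii).

Assume (i) or (ii), and let $n$ be the depth of $M$. If $n=0$, take $L=\C$. Otherwise fix $v\ne0$, and choose $\delta$ by Lemma~\ref{cover}(c). Let $L'=\R_m^{\otimes n}\iota(v)\subseteq\widetilde M[\delta^{-1}]$, and let $L$ be a simple quotient of this cyclic module. The homomorphism $M\to L$ does not kill $v$, so it is injective. This proves (iii), and $\GK M\le\GK L$.

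Put $\widetilde M(k)=\A_n(k)\,\iota(U_kv)$. By Lemma~\ref{cover}(a), $\dim\widetilde M(k)\le C\dim U_{2k+C}v$ for a constant $C$. Let $\mathcal G$ be spanned by $1$, the $z_i^{\pm e_l}$ and $\mathfrak j_m^{\oplus n}$. Each element of $\mathfrak j_m^{\oplus n}$ acts through an element of $B\otimes\PP$. So there is a constant $b$ with $\mathcal G\,\delta^{-a}\widetilde M(k)\subseteq\delta^{-a-b}\widetilde M(k+b)$ for all $a$ and $k$. Hence $\mathcal G^k\iota(v)\subseteq\delta^{-bk}\widetilde M(bk)$, and
\[
\GK L\le\GK L'\le\GK M .
\]
Finally, $\GK L$ is the degree of a Hilbert polynomial, and Lemma~\ref{bernstein} gives the lower bound.
\end{proof}

The graded case follows from the same construction. It confirms the suggestion of Guo and Liu \cite{gl}.

\begin{corollary}
\label{graded}
Let $M$ be a quasi-finite graded simple $\PP$-module with $\PP M\ne0$. Suppose that $\GK M<\infty$, as is the case when $M$ is cuspidal. Then $M$ is isomorphic to a graded submodule of $M^\beta(V)$, for some $\beta$ and some finite-dimensional simple $\mathfrak{sp}(E)$-module $V$.
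\end{corollary}

\begin{proof}
Let $n\geq 1$ be the depth of $M$, and choose a nonzero homogeneous $v$ and $\delta$ as above. The module $\widetilde M$ is graded, and it is quasi-finite by Lemma~\ref{cover}(a). Since $\delta$ has degree zero, so is $\widetilde M[\delta^{-1}]$. Its components are stable under $\mathfrak j_m^{\oplus n}$, because $\Phi$ preserves degrees.

If $n\ge2$, the element $y=z_1^sz_2^{-s}$ preserves each component, and $[\tau(r)^{(1)},y]y^{-1}=\omega(r,s)$. Taking traces gives a contradiction. So $n=1$, and $M$ embeds in a graded simple quotient of $\R_m\iota(v)$. This quotient has the form $\A\otimes V$, where $V$ is a finite-dimensional simple $\mathfrak j_m$-module.

By Lie's theorem, the radical of $\mathfrak j_m$ acts on $V$ by scalars, and these vanish on its intersection with $[\mathfrak j_m,\mathfrak j_m]$. In particular, $c=0$ and $\tau=\beta$ is a linear form. Write $\Gamma_\C=E\oplus Z$ with $Z=\operatorname{rad}\omega$, and give $S^i(E)S^j(Z)$ the weight $i+2j-2$. The kernel of $\mathfrak t_m\to\mathfrak{sp}(E)$ is the part of positive weight, so it is nilpotent. Moreover $\mathfrak t_m$ is perfect. Indeed, the pieces with $i\ge1$ have no $\mathfrak{sp}(E)$-invariants, and $fg=\{xf,x'g\}$ for $f,g\in S^{\ge1}(Z)$ and $\omega(x,x')=1$. Hence $\mathfrak t_m$ acts through $\mathfrak{sp}(E)$.
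\end{proof}

From now on $\PP$ is the Virasoro-like algebra, so that $\mathfrak t_2=\mathfrak{sl}_2$. We regard $\R_m$-modules as $\R_{m+1}$-modules, and identify $V(1)$ with $\C^2$, where $t_2(r)w=\det(r,w)r$. Let $P$ be a simple $\D$-module, so that $c$ is a scalar on $P$. It is called \emph{holonomic} if $\GK P=2$. Define $d_0:P\to P\otimes V(1)$ and $d_1:P\otimes V(1)\to P$ by
\[
d_0x=\tau(e_2)x\otimes e_1-\tau(e_1)x\otimes e_2,\qquad d_1(x\otimes w)=\tau(w)x .
\]
The relations of $\D$ show that both maps commute with $\PP$, where $P=P\otimes V(0)$, and that $d_1d_0=-c$. Put
\[
P^+=\operatorname{im}d_1,\qquad P^-=\ker d_1,\qquad\kappa=c+d_0d_1 .
\]
If $c\ne0$, then $c^{-1}\kappa$ is the projection onto $P^-$ along $\operatorname{im}d_0$. For every $c$ we have $\kappa\neq0$, because $z^{-s}\kappa z^s(x\otimes w)$ is a polynomial in $s$ with quadratic part $-\det(w,s)x\otimes s$.

\begin{theorem}
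\label{ranktwo}
The following are nontrivial simple modules over the Virasoro-like algebra:
\begin{enumerate}
\item[\textup{(a)}] the simple $\R_m$-modules $L$ not of the form $P\otimes V(0)$ or $P\otimes V(1)$;
\item[\textup{(b)}] the modules $P^+$, where $P$ is a simple $\D$-module;
\item[\textup{(c)}] the modules $P^-$, where $P$ is a simple $\D$-module with $c\ne0$.
\end{enumerate}
Two of them are isomorphic only if they are of the same kind and come from isomorphic $L$ or $P$. Every nontrivial simple $\PP$-module $M$ has $\GK M\ge2$, and it occurs in this list if $\GK M<4$. The simple modules with $\GK M=2$ are exactly $P\otimes V(\lambda)$ for $\lambda\ge2$, $P^+$, and $P^-$ for $c\neq0$, where $P$ is simple and holonomic.
\end{theorem}

\begin{proof}
We begin with two observations. Let $M$ be a $\PP$-submodule of an $\R_m$-module. The largest $\A$-submodule of $M$ is $\PP$-stable, and $\A$ and $\varphi(\PP)$ generate $\R_m$. Hence
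\begin{equation}
\label{principle}
\A y\subseteq M\ \Longrightarrow\ \R_my\subseteq M .
\end{equation}
Next, for $r\ne0,s$ we have
\[
\varphi\bigl(H(r)H(s-r)\bigr)=z^s\bigl(T(r)+\det(r,s)\bigr)T(s-r).
\]
The right side is a polynomial in $r$, so its homogeneous components lie in $\varphi(U)$. The top component is $\pm z^st_m(r)^2$, the square being taken in $U(\mathfrak t_m)$. For $m=2$ the quadratic component is
\[
Q_s(r)=z^s\bigl\{t_2(r)\bigl(2c+\tau(s)+t_2(s)\bigr)-\bigl(\tau(r)+\det(r,s)\bigr)\bigl(\tau(r)+rs\bigr)\bigr\}.
\]

\emph{Kind \textup{(a)}.} Let $L$ be a simple $\R_m$-module, with $m\ge2$ minimal. The span of the $t_m(r)^2$ is stable under $\ad\mathfrak t_m$, so their common kernel is $0$ or $L$. If it is $0$, then $L$ is simple over $\PP$ by \eqref{principle}. Suppose it is $L$. If $m\ge3$, the ideal $S^m$ of $\mathfrak t_m$ is spanned by commuting operators of square zero. It then kills a nonzero vector and hence $L$, contrary to minimality. So $m=2$, and the root vectors of $\mathfrak{sl}_2$ have square zero. Thus $L$ is a sum of copies of $V(0)$ and $V(1)$ over $\mathfrak{sl}_2$, and $L=P\otimes V(\lambda)$ with $\lambda\le1$.

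\emph{Kind \textup{(b)}.} Call $x\in P$ flat if $\tau(r)x=0$ for all $r$. If a nonzero flat vector exists, then $c=0$ and $P\cong\A$ with $\tau(r)=\partial_r$. In that case the flat vectors are the constants, and $P^+$ is spanned by the nonconstant monomials. So in all cases $P^+$ is nonzero and has no nonzero flat vector. On $P$ we have
\begin{equation}
\label{Qzero}
Q_s(r)x=-d_1\bigl(z^s\tau(r)x\otimes r\bigr).
\end{equation}
Suppose a $\PP$-submodule $M\subseteq P$ contains a vector which is not flat. Applying \eqref{principle} to $d_1^{-1}(M)$ gives $M\supseteq P^+$. So $P^+$ is simple, and it is the only nontrivial simple submodule of $P$.

\emph{Kind \textup{(c)}.} On $P\otimes V(1)$ we have
\begin{equation}
\label{Qone}
Q_s(r)y=\kappa\bigl(z^st_2(r)y\bigr)-z^s\tau(r)d_1(y)\otimes r .
\end{equation}
To check this, let $y=x\otimes w$, $a=\det(r,w)$, $b=\det(r,s)$ and $g=\det(s,w)$. Both sides equal
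\[
z^s\bigl\{\bigl(2ac+a\tau(s)-g\tau(r)\bigr)x\otimes r-\bigl(\tau(r)+b\bigr)\bigl(\tau(r)x\otimes w+ax\otimes s\bigr)\bigr\}.
\]
For the right side one uses $d_0(z^sx)=z^s(d_0x-x\otimes s)$, $a\,d_0x=\tau(w)x\otimes r-\tau(r)x\otimes w$ and $bw=as-gr$.

If $M$ is a nonzero $\PP$-submodule of $P^-$, then \eqref{Qone}, and \eqref{principle} applied to $\kappa^{-1}(M)$, give $M\supseteq\operatorname{im}\kappa$. So $\operatorname{im}\kappa$ is the only simple submodule of $P^-$. It is $P^-$ if $c\ne0$, and $d_0P^+\cong P^+$ if $c=0$. Any other simple submodule of $P\otimes V(1)$ embeds in $P$ through $d_1$.

A vector killed by $\PP$ is killed by $\mathfrak j_m$, so all the listed modules are nontrivial.

\emph{Isomorphisms.} Let $G\subseteq L\oplus L'$ be the graph of an isomorphism between two listed modules, where $L$ and $L'$ are the ambient simple $\R_m$-modules and $m\geq 2$ is minimal. If one of them is of kind (a), then $G$ contains $\A\,t_m(r)^2G$, which is nonzero for some $r$. By \eqref{principle}, $G$ contains a nonzero $\R_m$-submodule. This meets neither summand, so $L\cong L'$.

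Otherwise the two modules are the images of maps $\gamma$ and $\gamma'$ on $P\otimes V(1)$ and $P'\otimes V(1)$, each equal to $d_1$ or $\kappa$. By \eqref{principle}, \eqref{Qzero} and \eqref{Qone}, the space $(\gamma\oplus\gamma')^{-1}(G)$ contains a nonzero $\R_2$-submodule. This meets neither summand, since $\gamma,\gamma'\ne0$. It is therefore the graph of an isomorphism, which is induced by an isomorphism $P\cong P'$ and takes $\ker\gamma$ onto $\ker\gamma'$. For $c\neq0$ the kernels of $d_1$ and $\kappa$ are complementary, so the kinds agree.

\emph{Completeness.} Let $M$ be a nontrivial simple module. By Theorem~\ref{main}, $\GK M\geq 2$. If $\GK M<4$, then $M$ embeds in a simple $\R_m$-module $L$ of the same dimension, so it is in the list.

Suppose that $\GK L=2$. By Lemma~\ref{bernstein}, a cyclic $\D$-submodule of $L$ has finite length. So $L$ contains a simple holonomic $P$, and $L=P\otimes V$. If $V$ were infinite-dimensional, we would have $\GK L\ge3$. Hence $V=V(\lambda)$, as in the proof of Corollary~\ref{graded}. Conversely, if $P$ is holonomic, a nontrivial simple submodule of $P\otimes V(\lambda)$ has dimension at most $2$, and so exactly $2$.
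\end{proof}

\begin{remark}
Every value of $c$ and every number $n$ of points is needed. Let $\mathfrak m_x\subset\A$ be the maximal ideal of a point $x$, and let $c_0\in\C$. The module $P_x=\D/(\D\mathfrak m_x+\D(c-c_0))$ has basis $\tau(e_1)^a\tau(e_2)^b$, and it is simple and holonomic.

For distinct points $x_1,\dots,x_n$, put $M=\bigotimes_i(P_{x_i}\otimes V(2))$. The action of a Hamiltonian on a given vector of the $i$-th factor depends only on a finite jet at $x_i$, and these jets can be prescribed independently. So every submodule of $M$ is stable under $\PP^{\oplus n}$, and $M$ is simple. Similarly, given $\xi_i\in\Omega$ and a vector $\bigotimes w_i$, choose $\zeta\in J_n^N\Omega_n$ agreeing to high order with $\bigotimes\xi_i$ at $(x_1,\dots,x_n)$, and with $0$ at the other points of $\{x_1,\dots,x_n\}^n$. Then $\Psi_n(\zeta)\bigotimes w_i=\bigotimes\pi(\xi_i)w_i$, so $W_n^NM\ne0$ for all $N$. On the other hand, by Lemma~\ref{differences}(a), $W_n^N$ kills every $\R_m^{\otimes q}$-module with $q<n$ once $N$ is large.
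\end{remark}

\begin{remark}
For $n\ge2$, Theorem~\ref{main} is an embedding theorem and not a parametrization. We have not determined which simple $\R_m^{\otimes n}$-modules contain a simple $\PP$-submodule, nor when two such submodules are isomorphic.
\end{remark}

\end{document}
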